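\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{que}[equation]{Question}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\out}{\operatorname{Out}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\qi}{\operatorname{QI}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cB}{\mathcal B}

\begin{document}

\title[QUASI-ISOMETRY GROUPS OF RIGHT-ANGLED ARTIN GROUPS]{CLASSIFICATION OF RIGHT-ANGLED ARTIN GROUPS BY THEIR QUASI-ISOMETRY GROUPS: THE FINITE OUT CASE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a right-angled Artin group $G$ with finite outer automorphism group can be recognized from its quasi-isometry group $\qi(G)$, regarded as an abstract group. A right-angled Artin group $G'$ satisfies $\qi(G')\cong\qi(G)$ exactly when it embeds in $G$ with finite index. More generally, if $G$ is not cyclic and $H$ is a tame finitely generated group, for instance an acylindrically hyperbolic one, then every isomorphism $\qi(H)\to\qi(G)$ is induced by a quasi-isometry $H\to G$.
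\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\subsection{Background and Summary of Results}
The right-angled Artin group (RAAG) $G(\Gamma)$ of a nonempty finite simplicial graph $\Gamma$ is generated by the vertices of $\Gamma$, subject to the relations that adjacent vertices commute.

The quasi-isometric classification of these groups started from two families: trees, treated by Behrstock and Neumann \cite{BN}, and atomic graphs, treated by Bestvina, Kleiner and Sageev \cite{BKS}. Huang extended the rigidity of the atomic case to all RAAGs with finite outer automorphism group.

\begin{thm}[Huang \cite{H1}]
\label{huang}
Assume that $\out(G(\Gamma_1))$ is finite. The RAAGs quasi-isometric to $G(\Gamma_1)$ are precisely those which embed in it with finite index. Among them, only $G(\Gamma_1)$ itself has finite outer automorphism group.
\end{thm}

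This theorem has since been developed in three directions.
\begin{enumerate}
\item \emph{More RAAGs.} Several classes with infinite outer automorphism group are classified by Huang \cite{H2} and Margolis \cite{M1}.
\item \emph{More groups in the quasi-isometry class.} Huang and Kleiner \cite{HK} show that all finitely generated groups quasi-isometric to $G(\Gamma_1)$ act geometrically on $CAT(0)$ cube complexes. Commensurability is studied in \cite{H3}.
\item \emph{Other ways of comparing RAAGs.} See Horbez and Huang \cite{HH} for measure equivalence, and Bader, Bensaid and Petyt \cite{BBP} for quasi-isometric embeddings.
\end{enumerate}

We show that Theorem \ref{huang} holds without any map between the two groups being given. For a finitely generated group $H$, let $\qi(H)$ be the group of self quasi-isometries of $H$ modulo bounded distance. A quasi-isometry $H\to H'$ induces an isomorphism $\qi(H)\to\qi(H')$ by conjugation. We assume only the existence of an isomorphism of abstract groups. A priori it need not respect quasi-isometry constants, any topology, or the subgroups of left translations.

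\begin{thm}
\label{main1}
If $\out(G(\Gamma_1))$ and $\out(G(\Gamma_2))$ are finite, then $\qi(G(\Gamma_1))\cong\qi(G(\Gamma_2))$ if and only if $G(\Gamma_1)\cong G(\Gamma_2)$.
\end{thm}

\begin{thm}
\label{main2}
Assume that $\out(G(\Gamma_1))$ is finite, and let $\Gamma_2$ be arbitrary. The following conditions are equivalent.
\begin{enumerate}
\item $\qi(G(\Gamma_2))$ and $\qi(G(\Gamma_1))$ are isomorphic as abstract groups.
\item There is a quasi-isometry $G(\Gamma_2)\to G(\Gamma_1)$.
\item $G(\Gamma_2)$ embeds in $G(\Gamma_1)$ with finite index.
\end{enumerate}
\end{thm}

Both theorems come from a result in which the second group need not be a RAAG. It uses the following notion, cf.\ \cite{Why,M2}.

\begin{definition}
A finitely generated group $H$ is \emph{tame} if for each $n$ there is $D(n)$ such that every $(n,n)$-quasi-isometry of $H$ at finite distance from the identity is at distance at most $D(n)$ from it.
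\end{definition}

Finitely generated acylindrically hyperbolic groups are tame, and so are RAAGs with trivial center (Lemma \ref{tame}).

\begin{thm}
\label{main3}
Let $G$ be a non-cyclic RAAG with $\out(G)$ finite, and let $H$ be a tame finitely generated group. Then every isomorphism $\qi(H)\to\qi(G)$ is induced by a quasi-isometry $H\to G$, which is unique up to bounded distance.
\end{thm}

Taking $H=G$ gives the first part of the next corollary. The second part follows by combining Theorem \ref{main3} with the theorem of \cite{HK} quoted above.

\begin{cor}
Let $G$ be as in Theorem \ref{main3}.
\begin{enumerate}
\item $\qi(G)$ has trivial center, and all its automorphisms are inner.
\item A tame finitely generated group $H$ with $\qi(H)\cong\qi(G)$ acts geometrically on a $CAT(0)$ cube complex. In particular, it is finitely presented.
\end{enumerate}
\end{cor}

Theorem \ref{main3} is a coarse counterpart of the theorems of Whittaker \cite{Whi}, Filipkiewicz \cite{Fil} and Rubin \cite{Rub}, which recover a space from a group of its homeomorphisms. The closest earlier work on $\qi(G)$ itself is \cite[Section 11]{BKS} and \cite[Section 4]{H1}. There $\qi(G)$ is realized as a group of bijections of $G$, and is shown to be much larger than $G$. We rely on this realization, and the abundance of quasi-isometries is what drives our argument.

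Theorem \ref{main2} has no hypothesis on $\Gamma_2$. For general finitely generated groups, however, we have not been able to remove tameness.

\begin{que}
Does Theorem \ref{main3} hold for every finitely generated group $H$?
\end{que}

\subsection{Comments on the Proof}
An isomorphism $\qi(H)\cong\qi(G)$ lets one group $\cQ$ act both coarsely on $H$ and by bijections on $G$. In particular $H$ acts on $G$. We have to show that this action is uniformly bi-Lipschitz, proper and cobounded. There are four steps.

First, finitely many inequations $[f\sigma f^{-1},\tau]\neq 1$ force an element $f\in\cQ$ to fix a point of $G$. This use of commutators goes back to Gaughan \cite{Gau}, and it is also basic in \cite{Rub}. By tameness, such inequations are stable under perturbations of $f$ on $H$. Together with the Baire category theorem, this shows that bounded families of quasi-isometries of $G$ are bounded on $H$.

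Second, we compare supports. An element supported in a small part of $G$ almost fixes the identity of $H$, and we propagate this property along paths in $H$. Once supports in $H$ are under control, we can glue infinitely many quasi-isometries of $H$. The result has to be a quasi-isometry of $G$, which bounds the constants of the pieces on $G$.

Third, we apply this bound to the $H$-conjugates of shifts and reflections along standard lines. This proves uniformity, and properness follows.

The last step is coboundedness. As $H$ is not assumed to be finitely presented, we use random walks rather than coarse topology. A path which goes out and comes back along mirror-image directions always returns close to the initial $H$-orbit. This lets us minimize an $\ell^2$-norm in a finite-dimensional space, and the minimizer shows that the quotient is finite.

\subsection{Organization of the Paper}
Section \ref{sec_prelim} collects preliminary facts. Section \ref{sec_group} describes $\qi(G)$. The first two steps above occupy Section \ref{sec_compare}. The other two, and the proofs of the main theorems, are in Section \ref{sec_final}.

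\section{Preliminaries}
\label{sec_prelim}
\subsection{Notation and Conventions}
Finitely generated groups carry left invariant word metrics $d$, with symmetric generating sets, and $|h|=d(1,h)$. An \emph{$n$-map} of $H$ is an $(n,n)$-quasi-isometry $H\to H$. The $n$-maps $\varphi$ with a given bound on $|\varphi(1)|$ form a compact metrizable space under pointwise convergence. The \emph{displacement} of $\varphi$ at $h$ is $d(h,\varphi(h))$. For a tame group we always take $D(n)\ge n$.

We write $s\in\Gamma$ for a vertex, and $St(s)$ for the full subgraph on $s$ and its neighbors. A \emph{chain} is a nonempty finite sequence of vertices in which consecutive terms are distinct and non-adjacent.

\subsection{Tame groups}
Let $\Gamma=\Lambda_1\circ\cdots\circ\Lambda_m$ be the decomposition of $\Gamma$ as a join of graphs with connected complement, so that $G(\Gamma)=\prod_i G(\Lambda_i)$. The center is trivial exactly when no $\Lambda_i$ is a point. In that case the following holds by \cite{KKL}; see \cite[Section 2.4]{H1}.

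\begin{thm}
\label{product}
If $G(\Gamma)$ has trivial center, then every $n$-map of $G(\Gamma)$ is within distance $n'$ of a product of $(n',n')$-quasi-isometries $G(\Lambda_i)\to G(\Lambda_{\rho(i)})$. Here $\rho$ is a permutation, and $n'$ depends only on $n$ and $\Gamma$.
\end{thm}

\begin{lem}
\label{tame}
Finitely generated acylindrically hyperbolic groups and RAAGs with trivial center are tame.
\end{lem}

\begin{proof}
A finitely generated acylindrically hyperbolic group contains infinite cyclic subgroups $\langle a\rangle$ and $\langle b\rangle$ which are Morse quasi-geodesics and intersect trivially \cite{DGO,Sis}. An $(n,n)$-quasi-geodesic at finite Hausdorff distance from a Morse quasi-geodesic stays within a distance of it that depends only on $n$ and the Morse gauge. This is a standard consequence of sublinear contraction \cite{ACGH}. So if $\varphi$ is an $n$-map of bounded displacement, then $\varphi(h)$ is uniformly close to both $h\langle a\rangle$ and $h\langle b\rangle$, and hence to $h$.

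If $G(\Gamma)$ has trivial center, then each $G(\Lambda_i)$ is acylindrically hyperbolic \cite{Osi}. For an $n$-map of bounded displacement, the permutation in Theorem \ref{product} is trivial and the factor maps have bounded displacement. Now apply the first part to each factor.
\end{proof}

\subsection{Bi-Lipschitz permutations of $\Z$}
The next lemma is a form of the well-known index theory of banded permutations, cf.\ \cite{LS}. Call $A,B\subset\Z$ \emph{balanced} if $A\setminus B$ and $B\setminus A$ are finite and have the same size. This is an equivalence relation, and it is preserved by permutations.

\begin{lem}
\label{integers}
Let $p$ be an $L$-bi-Lipschitz permutation of $\Z$.
\begin{enumerate}
\item There is a unique isometry $\tilde p$ of $\Z$ such that $p(I)$ and $\tilde p(I)$ are balanced for every half-line $I$. The map $p\mapsto\tilde p$ is a homomorphism, and $\sup|p-\tilde p|\le 2L^2$.
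\item If $p(0)=0$, then $p$ is a product of $N(L)$ permutations which are $5$-bi-Lipschitz and fix $0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $b>a+L^2$, the values $p(b)$ change in steps of size at most $L$ and satisfy $|p(b)-p(a)|>L$. So they lie on one side of $p(a)$. The same holds for $b<a-L^2$, with the opposite side because $p$ is onto. After composing with a reflection, we may assume $p(b)\to+\infty$ as $b\to+\infty$. Then $p((-\infty,a])$ differs from $(-\infty,p(a)]$ in at most $2L^2$ points. It is therefore balanced with a unique half-line $(-\infty,\tilde p(a)]$, and $|\tilde p(a)-p(a)|\le 2L^2$. Adding one point shows $\tilde p(a+1)=\tilde p(a)+1$. The other half-lines are handled by taking complements. Uniqueness implies the homomorphism property.

(2) The shift of $\Z\setminus\{0\}$ by one step, extended by $0\mapsto0$, has associated isometry $a\mapsto a+1$. Composing $p$ with a bounded power of it, and possibly with $a\mapsto-a$, we may assume that $\tilde p$ is the identity. Then $p$ has displacement at most some integer $C=C(L)\ge1$, and equally many points cross each half-integer in the two directions.

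At each cut $4Ck+\frac12$, $k\in\Z$, match the points crossing to the right with those crossing to the left. Let $p'$ exchange all matched pairs. Both $p'$ and $pp'$ fix $0$ and preserve each interval of some partition of $\Z$ into intervals of length $4C$. Such a permutation is a product of boundedly many involutions, each of which exchanges disjoint pairs of consecutive elements of $\Z\setminus\{0\}$. These involutions and the shift have displacement at most $2$, so they are $5$-bi-Lipschitz.
\end{proof}

\subsection{Right-angled Artin groups}
From now until the proofs of Theorems \ref{main1} and \ref{main2}, $G=G(\Gamma)$ is non-cyclic and $\out(G)$ is finite. Then every $\Lambda_i$ has at least three vertices, since otherwise $G$ admits a transvection. We write $o$ for the identity of $G$.

An expression $s_1^{n_1}\cdots s_k^{n_k}$ with nonzero exponents is \emph{reduced} if the number $k$ of syllables is minimal. Equivalently, no two syllables with the same generator can be brought together by exchanging consecutive commuting syllables. Any two reduced expressions of an element differ by such exchanges \cite{Gre}. The number of syllables in a reduced expression of $x^{-1}y$ defines the syllable metric $d_r(x,y)$.

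A \emph{line} with \emph{label} $s$ is a coset $x\langle s\rangle$. A \emph{standard flat} is a left coset of the subgroup generated by a clique. Lines $x\langle s\rangle$ and $y\langle s\rangle$ are \emph{parallel} if $x^{-1}y\in G(St(s))$. Let $V$ be the set of parallel classes, which we simply call \emph{classes}. For $v\in V$, nearest point projection to any line of $v$ gives a \emph{level function} $\pi_v:G\to\Z$. We orient it by the label and normalize it by $\pi_v(o)=0$. It is an isometry on each line of $v$ and is constant on all other lines.

The syllables of a reduced expression of $x^{-1}y$ describe a path from $x$ to $y$ along lines of distinct classes. These are exactly the classes $v$ with $\pi_v(x)\ne\pi_v(y)$, and we say that they \emph{separate} $x$ from $y$. In particular
\begin{equation}
\label{metric}
d(x,y)=\sum_{v\in V}|\pi_v(x)-\pi_v(y)|.
\end{equation}
See \cite[Sections 4.3 and 6.1]{H1} for these facts.

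Following Caprace \cite{Cap}, we call the fibers of $\pi_v$ the \emph{wings} of $v$. Let $W(x,s)$ be the wing which contains $x$ and belongs to the class of $x\langle s\rangle$. It consists of those $y$ such that no reduced expression of $x^{-1}y$ begins with a power of $s$. The group $G$ is transitive on wings with a given label. For a finite set $F\subset G$, only finitely many wings contain some but not all of $F$.

No element has reduced expressions beginning with two non-commuting generators. Hence
\begin{equation}
\label{complement}
G\setminus W(x,t)\subset W(x,s)\qquad\text{if $(s,t)$ is a chain.}
\end{equation}
So the complement of any wing lies in a wing. Also, if $(s_1,\dots,s_k)$ is a chain and $x_j=x_{j-1}s_j^{n_j}$ with $n_j\neq0$, then
\begin{equation}
\label{nesting}
W(x_k,s_k)\subset\cdots\subset W(x_2,s_2)\subset W(x_1,s_1).
\end{equation}

\begin{lem}
\label{wings}
\begin{enumerate}
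\item For each $s\in\Gamma$ there are wings $W_1,W_2,\dots$ with label $s$ such that $d_r(W_j,W_k)\ge j+k$ whenever $j\ne k$.
\item For each $i$ there are wings $\Omega_{i,1},\Omega_{i,2},\Omega_{i,3}$ with labels in $\Lambda_i$ such that any wing which contains $o$ and has label in $\Lambda_i$ contains at least two of them.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose $t$ not commuting with $s$. Put $x_j=t^js(ts)^j$ and $W_j=W(x_j,s)$. The reduced expression of $x_j^{-1}x_k$ alternates between $s$ and $t$, begins and ends with a power of $s$, and has more than $j+k$ syllables. By (\ref{nesting}), applied in both directions, each of the corresponding classes separates every point of $W_j$ from every point of $W_k$.

(2) Take a chain $(s_1,\dots,s_k)$ in $\Lambda_i$ which visits all its vertices, and let $\Omega=W(s_1\cdots s_k,s_k)$. Every $y\in\Omega$ has a reduced expression starting with $s_1\cdots s_k$. A later syllable with generator in $\Lambda_i$ cannot be moved past the earlier occurrence of that generator, and $s_j$ cannot be moved past $s_{j-1}$. So $s_1$ is the only generator in $\Lambda_i$ with which a reduced expression of $y$ can begin.

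Do this for three chains with distinct first terms. If $y$ and $y'$ lie in two different resulting wings, then no syllables merge in the $G(\Lambda_i)$-coordinate of $y^{-1}y'$. Hence no class with label in $\Lambda_i$ separates $o$ from both $y$ and $y'$, which is the assertion.
\end{proof}

\section{The quasi-isometry group}
\label{sec_group}
\subsection{Local actions}
Our starting point is the following theorem.

\begin{thm}[{\cite[Sections 4.2 and 4.3]{H1}}]
\label{bijection}
Each quasi-isometry of $G$ is at bounded distance from a unique bijection which permutes the standard flats. Every bijection of $G$ which permutes the lines also permutes the standard flats.
\end{thm}

Thus $\qi(G)$ is identified with the group $\cQ$ of bi-Lipschitz bijections of $G$ which permute the lines. We give $\cQ$ the topology of pointwise convergence, and view $G$ as the subgroup of left translations.

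Elements of $\cQ$ preserve $d_r$ and parallelism. Two points lie in the same wing of $v$ exactly when they can be joined by lines not in $v$. So $f\in\cQ$ maps the wings of $v$ to those of $f(v)$, and has a \emph{local action} $f_v:\Z\to\Z$ defined by $\pi_{f(v)}\circ f=f_v\circ\pi_v$. We have $(gf)_v=g_{f(v)}f_v$. By (\ref{metric}), $f$ is $L$-bi-Lipschitz if and only if all $f_v$ are.

The $G(\Lambda_i)$-coordinate of a point carries the same information as its levels for the classes with labels in $\Lambda_i$. So by Theorem \ref{product}, each $f\in\cQ$ is a product of bijections $G(\Lambda_i)\to G(\Lambda_{\rho(i)})$.

We need two constructions. The first generalizes the flips of \cite[Section 11]{BKS} and \cite[Section 4.3]{H1}. Let $v$ be the class of $g\langle s\rangle$ and let $p$ be a bi-Lipschitz permutation of $\Z$. Define
\[
e_v(p)(x)=gs^{p(i)-i}g^{-1}x,\qquad\text{where } i=\pi_v(x).
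\]
This map preserves each line of $v$ and is a left translation on each wing of $v$, so it permutes the lines. Its local action at $v$ is $p$, and its other local actions are translations. Hence $e_v(p)\in\cQ$. It changes only the coordinate in the factor containing $s$.

The second construction is familiar from right-angled buildings, cf.\ \cite{DSS}. Let $(p_v)_{v\in V}$ be $L$-bi-Lipschitz permutations of $\Z$ fixing $0$. For a reduced expression whose path from $o$ uses the classes $v_1,\dots,v_k$, put
\[
f(s_1^{n_1}\cdots s_k^{n_k})=s_1^{p_{v_1}(n_1)}\cdots s_k^{p_{v_k}(n_k)}.
\]
Exchanging commuting syllables does not change their classes, so $f$ is well defined. It is bijective, since one can solve for the exponents from left to right. If $x$ is the point of $x\langle s\rangle$ nearest to $o$, then $f$ maps this line onto $f(x)\langle s\rangle$. So $f\in\cQ$, $f(o)=o$ and $f_v=p_v$. We call $f$ the \emph{map with portrait} $(p_v)$. It depends continuously on the portrait. If $f'$ is obtained by replacing a single entry $p_v$ by $p'_v$, the formula gives
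\begin{equation}
\label{modify}
f'=e_{f(v)}(p'_vp_v^{-1})\circ f.
\end{equation}

\subsection{Elements supported in a wing}
For a wing $W$, let $R(W)$ be the subgroup of $\cQ$ fixing $G\setminus W$ pointwise. Then $fR(W)f^{-1}=R(fW)$. A line not contained in $W$ has at most one point in $W$, so $R(W)$ fixes it pointwise.

Let $W=W(x,s)$, and let $v$ be the class of $x\langle t\rangle$, where $t$ does not commute with $s$. By (\ref{complement}), $e_v(p)\in R(W)$ whenever $p$ fixes $\pi_v(x)$. So $R(W)$ contains two non-commuting elements which change only the coordinate in the factor containing $s$.

\begin{lem}
\label{generation}
If $o\notin W$, then $R(W)$ is generated by its $5$-bi-Lipschitz elements.
\end{lem}

\begin{proof}
Say that $v$ is \emph{inside} $W$ if all its lines lie in $W$. If a portrait is trivial at every class not inside $W$, then its map belongs to $R(W)$. Indeed, the path of a reduced expression from $o$ to a point outside $W$ has all its corners outside $W$, so it uses no class inside $W$.

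Let $f\in R(W)$. Then $f_v$ is trivial unless $v$ is inside $W$. By Lemma \ref{integers}, we can write $f_v=p_{v,N}\cdots p_{v,1}$, where the factors are $5$-bi-Lipschitz and fix $0$, and $N$ is independent of $v$. We take all factors trivial when $f_v$ is. The map $g$ with portrait $(p_{v,1})$ lies in $R(W)$, and $(fg^{-1})_{g(v)}=p_{v,N}\cdots p_{v,2}$. After $N$ such steps we are left with an element of $R(W)$ whose local actions are all trivial, and this is an isometry.
\end{proof}

For each wing $\Omega=\Omega_{i,j}$ of Lemma \ref{wings}, fix non-commuting $\sigma_\Omega,\tau_\Omega\in R(\Omega)$ which change only the $G(\Lambda_i)$-coordinate. Put
\[
U=\{f\in\cQ:\ [f\sigma_\Omega f^{-1},\tau_\Omega]\neq1\text{ for all these }\Omega\}.
\]

\begin{lem}
\label{inequations}
$U$ is an open neighborhood of the identity in $\cQ$, and every element of $U$ fixes $o$.
\end{lem}

\begin{proof}
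The first claim is clear. Let $f\in U$. Since maps acting on different coordinates commute, $f$ does not permute the factors. Suppose that a class $v$, with label in $\Lambda_i$, separates $o$ from $f(o)$. The wing of $v$ containing $o$ contains two of the three $\Omega_{i,j}$. The wing of $v$ containing $f(o)$ contains two of the three $f(\Omega_{i,j})$. Hence $\Omega\cap f(\Omega)=\emptyset$ for some $\Omega=\Omega_{i,j}$. Then $f\sigma_\Omega f^{-1}$ and $\tau_\Omega$ have disjoint supports and commute, a contradiction.
\end{proof}

This already takes care of RAAGs with nontrivial center.

\begin{cor}
\label{center}
The center of $\cQ$ is trivial, and $\cQ\not\cong\qi(\Z\times H_0)$ for every finitely generated group $H_0$.
\end{cor}

\begin{proof}
A central element lies in $xUx^{-1}$ for all $x\in G$, so it fixes every $x$.

Suppose $\cQ=\qi(\Z\times H_0)$. The dilations $(k,h)\mapsto(\lfloor e^tk\rfloor,h)$ define an injective homomorphism $t\mapsto\lambda_t$ from $\R$ to $\cQ$. Fix $x\in G$ and let $A=\{t:\lambda_t\in xUx^{-1}\}$. A word in $\lambda_t$ and fixed elements of $\cQ$ is represented by a map of $\Z\times H_0$ whose values are Borel functions of $t$. The word is trivial exactly when this map has bounded displacement. So $A$ is Borel.

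The set $xUx^{-1}$ contains the pointwise stabilizer of a finite set, which has countable index. Therefore countably many translates of $A$ cover $\R$, and $A$ has positive measure. By the theorem of Steinhaus, $A$ generates $\R$. Thus all $\lambda_t$ fix $x$. As $x$ is arbitrary, this contradicts injectivity.
\end{proof}

\section{Comparing the two actions}
\label{sec_compare}
Fix a tame finitely generated group $H$ and an isomorphism $\qi(H)\cong\cQ$, which we treat as an identification. A quasi-isometry $\varphi$ of $H$ has a class $[\varphi]\in\cQ$, which is a bijection of $G$. Applying this to left translations gives an action of $H$ on $G$, written $h\cdot x$.

Let $\cU_n\subset\cQ$ be the set of classes of $n$-maps of $H$. Let $\cB_n$ be the set of classes of $n$-maps with $|\varphi(1)|\le n$. Each of the two sequences exhausts $\cQ$, and
\[
H\cU_nH=\cU_n\subset H\cB_n .
\]
A subset of some $\cB_n$ is called \emph{$H$-bounded}. Products, inverses and finite unions of $H$-bounded sets are $H$-bounded. Subsets of some $\cU_n$ have the same closure properties.

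\subsection{Continuity and boundedness}

\begin{lem}
\label{continuity}
If $n$-maps $\varphi_k$ converge pointwise to $\varphi$ on $H$, then $[\varphi_k]\to[\varphi]$ pointwise on $G$. Consequently $\cB_n$ is compact in $\cQ$, and $\cB_n(x)$ is finite for each $x\in G$.
\end{lem}

\begin{proof}
Fix $x\in G$ and put $f_k=x^{-1}[\varphi]^{-1}[\varphi_k]x$. By Lemma \ref{inequations}, it is enough to show $f_k\in U$ for large $k$. If this fails, then along a subsequence $[f_k\sigma_\Omega f_k^{-1},\tau_\Omega]=1$ for one fixed $\Omega$.

Choose quasi-inverses of the $\varphi_k$ with uniform constants. Along a further subsequence they converge to a quasi-inverse of $\varphi$. Composing with fixed representatives of the remaining elements, we represent the commutators by quasi-isometries of $H$ which have uniform constants and converge pointwise to a representative of $[\sigma_\Omega,\tau_\Omega]$. By tameness their displacements are uniformly bounded. Hence $[\sigma_\Omega,\tau_\Omega]=1$, a contradiction.
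\end{proof}

\begin{lem}
\label{bounded}
For all $L$ and $r$, the set of $L$-bi-Lipschitz $f\in\cQ$ with $d(o,f(o))\le r$ is $H$-bounded.
\end{lem}

\begin{proof}
Let $P$ be the compact space of $L$-bi-Lipschitz permutations of $\Z$ fixing $0$. Let $I$ be the compact group of isometries in $\cQ$ fixing $o$. Every $f$ as in the statement is the product of a left translation from a finite set, an element of $I$, and a map with portrait in $P^V$.

By Lemma \ref{continuity} and the Baire category theorem, some $\cB_n$ contains a nonempty open subset of $I$. Finitely many translates of this subset cover $I$, so $I$ is $H$-bounded.

For the same reason, there are $n$, a finite set $V_0\subset V$ and $p^0\in P^{V_0}$ such that $\cB_n$ contains every map whose portrait lies in $P^V$ and extends $p^0$. Let $f_0$ be the one whose portrait is trivial outside $V_0$. Put $E_u=\{e_u(p):p\in P\}$. By (\ref{modify}), $E_uf_0\subset\cB_n$ for all $u\notin f_0(V_0)$. There are infinitely many classes with each label, and the sets $E_u$ with a given label are conjugate under $G$. So every $E_u$ is $H$-bounded.

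Any portrait in $P^V$ can be turned into one extending $p^0$ by changing $|V_0|$ entries, one at a time. By (\ref{modify}), each change multiplies the map by an element of some $E_uE_u^{-1}$. Here $u$ is the image of a class in $V_0$ under an $L$-bi-Lipschitz map fixing $o$, so it ranges over a finite set. Hence the maps with portraits in $P^V$ form an $H$-bounded set.
\end{proof}

\subsection{Localization}
By Lemma \ref{bounded}, there is $n_0$ such that $\cB_{n_0}$ contains all $5$-bi-Lipschitz elements of $\cQ$ fixing $o$.

\begin{lem}
\label{propagate}
For each $n$ there is a finite set $F_n\subset G$, containing $o$, with the following property. If an $n$-map $\varphi$ has displacement at most $D(n)$ at $h$, and $[\varphi]$ fixes $h\cdot F_n$ pointwise, then $\varphi$ has displacement at most $D(n)$ at all neighbors of $h$.
\end{lem}

\begin{proof}
Conjugating by $h$, we may take $h=1$. If no finite set works, then there are $n$-maps $\varphi_k$ with $|\varphi_k(1)|\le D(n)$ and $[\varphi_k]\to1$, each having displacement greater than $D(n)$ at a generator. A subsequential limit $\varphi$ also has displacement greater than $D(n)$ at a generator. But $[\varphi]=1$ by Lemma \ref{continuity}, which contradicts tameness.
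\end{proof}

Fix $n\ge n_0$. For a wing $W$, consider the subgraph of the Cayley graph of $H$ spanned by
\[
C(W)=\{h\in H:\ h\cdot F_n\cap W=\emptyset\}.
\]
If $W\cap F_n=\emptyset$, let $M(W)$ be the component of $1$ in $C(W)$. A $5$-bi-Lipschitz element of $R(W)$ is represented by an $n$-map with displacement at most $n\le D(n)$ at $1$. By Lemma \ref{propagate}, its displacement is at most $D(n)$ on all of $M(W)$. So Lemma \ref{generation} gives:
\begin{equation}
\label{finite}
\text{every element of $R(W)$ has bounded displacement on $M(W)$.}
\end{equation}

\begin{lem}
\label{cofinite}
$H\cdot F_n$ meets every wing, and $H$ has finitely many orbits of wings.
\end{lem}

\begin{proof}
If $H\cdot F_n$ missed $W$, then $M(W)=H$, and (\ref{finite}) would make $R(W)$ trivial. So $H\cdot F_n$ meets every wing $W$, and hence also its complement. As the Cayley graph of $H$ is connected, there are $h\in H$ and a generator $a$ such that $h^{-1}\cdot W$ contains some but not all of $F_n\cup a\cdot F_n$. This leaves finitely many possibilities for $h^{-1}\cdot W$.
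\end{proof}

\begin{lem}
\label{local}
For each $n\ge n_0$ there is a finite set $F'_n\subset G$ with the following property. If $\varphi$ is an $n$-map, $[\varphi]\in R(W)$ and $h\cdot F'_n\cap W=\emptyset$, then $\varphi$ has displacement at most $D(n)$ at $h$.
\end{lem}

\begin{proof}
Consider pairs $(W,M)$, where $M$ is a component of $C(W)$. Since $C(W)\neq H$, some element of $M$ has a neighbor outside $C(W)$. After translating this element to $1$, the wing misses $F_n$ and meets $a\cdot F_n$ for a generator $a$. Thus $H$ has finitely many orbits of such pairs. It follows that there is $r$ such that any $M$ which contains a ball of radius $r$ contains balls of all radii. Put $F'_n=\bigcup_{|g|\le r}g\cdot F_n$.

To check the property we may take $h=1$. Then $M(W)$ contains a ball of radius $r$, hence balls of radius $k$ around points $h_k$, for all $k$. By (\ref{finite}), a subsequence of the maps $h_k^{-1}\circ\varphi\circ h_k$ converges to an $n$-map of bounded displacement. By tameness this displacement is at most $D(n)$. So $\varphi$ has displacement at most $D(n)$ at some $h_k$. Now apply Lemma \ref{propagate} along a path in $M(W)$ from $h_k$ to $1$.
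\end{proof}

We can now transfer bounds from $H$ to $G$.

\begin{thm}
\label{transfer}
For each $n$ there is $L$ such that every element of $\cU_n$ which fixes pointwise some wing containing $o$ is $L$-bi-Lipschitz on $G$.
\end{thm}

\begin{proof}
Such an element fixes one of the wings $\Omega_{i,j}$ pointwise. By (\ref{complement}), it lies in $R(W)$ for one of finitely many wings $W$. So it suffices to show that $\cU_n\cap R(W)$ is uniformly bi-Lipschitz for every $W$ and $n$.

Conjugation by a fixed element of $G$ sends each $\cU_n$ into some $\cU_{n'}$. We may therefore replace $W$ by any wing with the same label. By Lemmas \ref{wings} and \ref{cofinite}, we can then assume that there are $k_j\in H$ such that the wings $W_j=k_j\cdot W$ satisfy $d_r(W_i,W_j)\ge i+j$ for $i\ne j$.

Suppose that $\cU_n\cap R(W)$ is not uniformly bi-Lipschitz. Then neither is its conjugate $\cU_n\cap R(W_j)$, so this set contains an element $f_j$ which is not $j$-bi-Lipschitz. After enlarging $n$, we have $n\ge n_0$, and we can represent $f_j$ and $f_j^{-1}$ by $n$-maps $\varphi_j$ and $\psi_j$. By tameness $\varphi_j\psi_j$ and $\psi_j\varphi_j$ are uniformly close to the identity. By Lemma \ref{local}, $\varphi_j$ and $\psi_j$ have displacement at most $D(n)$ outside
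\[
A_j=\{h\in H:\ h\cdot F'_n\cap W_j\neq\emptyset\}.
\]
If $\varphi_j(h)\notin A_j$, then $\varphi_j(h)$ is uniformly close to $\psi_j\varphi_j(h)$, hence to $h$. Thus there is $r\ge1$ such that $\varphi_j$, and likewise $\psi_j$, maps $A_j$ into its $r$-neighborhood, for every $j$.

If $h\in A_i$ and $h'\in A_j$, then $d_r(W_i,W_j)$ is at most the syllable diameter of $F'_n\cup h^{-1}h'\cdot F'_n$. So, discarding finitely many indices, we may assume $d(A_i,A_j)>r$ for $i\neq j$.

For a set $J$ of indices, let $\varphi_J$ equal $\varphi_j$ on $A_j$ for $j\in J$, and the identity elsewhere. Define $\psi_J$ in the same way. For $j\in J$, these maps are within $D(n)$ of $\varphi_j$ and $\psi_j$ on the $r$-neighborhood of $A_j$. Hence $\varphi_J$ and $\psi_J$ are Lipschitz and quasi-inverse to each other, with constants independent of $J$. If $J$ is finite, then $[\varphi_J]=\prod_{j\in J}f_j$.

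Exhaust the set of all indices by finite sets $J$. The maps $\varphi_J$ converge pointwise. By Lemma \ref{continuity}, the class $f\in\cQ$ of the limit agrees with $f_j$ on $W_j$ for every $j$. On each line, $f_j$ therefore agrees either with $f$ or with the identity. So the bi-Lipschitz constant of $f_j$ is at most that of $f$, which is absurd for large $j$.
\end{proof}

\section{From isomorphisms to quasi-isometries}
\label{sec_final}
We keep the setting of Section \ref{sec_compare}.

\subsection{Uniformity and properness}

\begin{thm}
\label{uniform}
There is an integer $L_H$ such that every $h\in H$ acts on $G$ by an $L_H$-bi-Lipschitz map. For each $r$, only finitely many $h\in H$ satisfy $d(o,h\cdot o)\le r$.
\end{thm}

\begin{proof}
For $h\in H$ and a wing $W=\pi_v^{-1}(i)$, put $\delta(h,W)=|h_v(i)-\widetilde{h_v}(i)|$. Since $p\mapsto\tilde p$ is a homomorphism,
\begin{equation}
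\label{cocycle}
\delta(h^{-1},h\cdot W)=\delta(h,W),\qquad \delta(gh,W)\le\delta(g,h\cdot W)+\delta(h,W).
\end{equation}
We show that $\delta$ is bounded. Then all local actions of elements of $H$ are uniformly close to isometries, which gives the first assertion.

\emph{Case 1: $o\notin W$ and $o\notin h\cdot W$.} We bound $\delta(h,W)$ independently of $h$ and $W$. Put $q=h_v$ and $J=\{0,\pi_v(h^{-1}\cdot o)\}$, so that $i\notin J$. Let $p$ fix $J$ and shift $\Z\setminus J$ up by one step. Then $e_v(p)$ is $7$-bi-Lipschitz and fixes $o$, so by Lemma \ref{bounded} it lies in a fixed $\cU_n$. Its conjugate $he_v(p)h^{-1}$ also lies in $\cU_n$, and fixes pointwise a wing containing $o$. By Theorem \ref{transfer}, $qpq^{-1}$ is uniformly bi-Lipschitz. Its associated isometry is a translation by $\pm1$, so its displacement is uniformly bounded by Lemma \ref{integers}. This says that $q$ is uniformly Lipschitz on $\Z\setminus J$.

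We have $q(J)=\{0,\pi_{h\cdot v}(h\cdot o)\}$. So the same argument for $h^{-1}$ shows that $q^{-1}$ is uniformly Lipschitz on $\Z\setminus q(J)$. Identify $\Z\setminus J$ and $\Z\setminus q(J)$ with $\Z$ by increasing bijections of displacement at most $2$. Lemma \ref{integers} then shows that, outside $J$, the map $q$ is uniformly close to some isometry $b$. For each half-line $I$, the sets $q(I)$ and $b(I)$ differ in a uniformly bounded number of points. So $b$ is uniformly close to $\tilde q$, and $\delta(h,W)$ is uniformly bounded.

\emph{Case 2: $o\in h\cdot W$.} We bound $\delta(h,W)$ in terms of $W$ alone. Let $q=h_v$, let $p$ be the reflection of $\Z$ in $i$, and choose $n$ with $e_v(p)\in\cU_n$. The element $he_v(p)h^{-1}\in\cU_n$ fixes $h\cdot W$ pointwise. By Theorem \ref{transfer} and Lemma \ref{integers}, $qpq^{-1}$ is within a constant $C(W)$ of $\tilde qp\tilde q^{-1}$, the reflection in $\tilde q(i)$. Since $qpq^{-1}$ fixes $q(i)$, we get $2\delta(h,W)\le C(W)$.

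Choose a representative $W_0$ in each of the finitely many $H$-orbits of wings, with $o\notin W_0$ whenever this is possible. For every $k\in H$, one of the two cases applies to $(k,W_0)$. So all $\delta(k,W_0)$ are bounded by one constant $C$. By (\ref{cocycle}),
\[
\delta(h,k\cdot W_0)\le\delta(hk,W_0)+\delta(k,W_0)\le 2C.
\]

For the second assertion, Lemma \ref{bounded} now gives $n$ such that each $h$ with $d(o,h\cdot o)\le r$ has the same class as an $n$-map $\varphi$ with $|\varphi(1)|\le n$. Tameness, applied to $h^{-1}\circ\varphi$, gives $|h|\le n+D(n)$.
\end{proof}

\subsection{Coboundedness}

\begin{lem}
\label{return}
For each $L$ there is a finite set $E\subset G$ such that $f(o)\in H\cdot E$ for every $L$-bi-Lipschitz $f\in\cQ$ which fixes some wing pointwise.
\end{lem}

\begin{proof}
By Lemma \ref{cofinite}, $f$ fixes a point $h\cdot x$ with $x\in F_{n_0}$. Then $h^{-1}fh$ is $LL_H^2$-bi-Lipschitz and fixes $x$. By Lemma \ref{bounded} it lies in some $\cB_n$, where $n$ depends only on $L$. So $f\in\cU_n\subset H\cB_n$, and we take $E=\cB_n(o)$.
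\end{proof}

Elements of $H$ need not preserve labels, so we keep track of them separately. A \emph{frame over $x\in G$} is a pair $(x,\alpha)$ with $\alpha\in\aut(\Gamma)$. We think of it as giving the name $s$ to the line $x\langle\alpha(s)\rangle$. Since $\cQ$ preserves lines and standard flats, it acts on frames. The \emph{$s$-panel} of $(x,\alpha)$ is
\[
\{(x',\alpha'):\ x'\in x\langle\alpha(s)\rangle,\ \alpha'=\alpha\text{ on }St(s)\}.
\]
The last condition says that lines with the same name in $St(s)$ are parallel. So $\cQ$ permutes the $s$-panels. The \emph{class} of a panel is the class of its line.

\begin{lem}
\label{move}
Let $y,y'$ be frames in a panel of class $v$, over points at levels $i,i'$. There is $g\in\cQ$ with $g(y)=y'$ such that $g$ fixes pointwise the wings of $v$ at levels other than $i$ and $i'$, $g_v$ is the transposition of $i$ and $i'$ (the identity if $i=i'$), and all other local actions of $g$ are isometries.
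\end{lem}

\begin{proof}
Write $y=(x,\alpha)$ and $y'=(x',\alpha')$. Let $p$ be the transposition. Then $e_v(p)$ sends $y$ to $(x',\alpha)$. The graph automorphism $\theta=\alpha'\alpha^{-1}$ fixes the star of the label of $v$ pointwise, and it extends to an automorphism of $G$. Consider the map given by $x'z\mapsto x'\theta(z)$ on the wing of $v$ containing $x'$, and by the identity elsewhere. It fixes the lines of $v$ pointwise, and every other line lies in a single wing of $v$. So it is an isometry in $\cQ$. It sends $(x',\alpha)$ to $y'$, and we let $g$ be its composition with $e_v(p)$.
\end{proof}

Put $r_0=2L_H^2$. An \emph{$s$-step} joins two frames in one $s$-panel which lie over distinct points at distance at most $r_0$. A \emph{path of type} $(s_1,\dots,s_k)$ is a sequence of frames whose $j$th step is an $s_j$-step. If the type is a chain, then the labels of the successive lines also form a chain. In particular the classes of the steps are then distinct.

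\begin{lem}
\label{palindrome}
There is a finite set $E\subset G$ with the following property. If a path starts over $o$ and its type is a chain of the form $(s_k,\dots,s_1,s_0,s_1,\dots,s_k)$, then it ends over a point of $H\cdot E$.
\end{lem}

\begin{proof}
Write the path as $y_k,\dots,y_0,y'_0,\dots,y'_k$. Let $v_0=v'_0$ be the class of the middle step. For $j\ge1$, let $v_j$ and $v'_j$ be the classes of the steps $y_{j-1}y_j$ and $y'_{j-1}y'_j$. We construct $f_j\in\cQ$ such that:
\begin{enumerate}
\item $f_j(y_i)=y'_i$ and $f_j(v_i)=v'_i$ for $i\le j$;
\item the local actions of $f_j$ at $v_0,\dots,v_j$ are within $2r_0$ of isometries, and all its other local actions are isometries.
\end{enumerate}
Let $f_0$ be given by Lemma \ref{move} for $y_0$ and $y'_0$. Suppose $f_{j-1}$ has been constructed. It sends the $s_j$-panel of $y_{j-1}$ to that of $y'_{j-1}$. So it sends $v_j$ to $v'_j$, and by (2) its local action at $v_j$ is an isometry. Thus both $f_{j-1}(y_j)$ and $y'_j$ are joined to $y'_{j-1}$ by $s_j$-steps. Let $g_j$ send the first to the second as in Lemma \ref{move}, and put $f_j=g_jf_{j-1}$.

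The frames $y'_0,\dots,y'_{j-1}$ lie over a single wing of $v'_j$, which $g_j$ fixes pointwise. So (1) holds. The only local action of $g_j$ which may fail to be an isometry is the one at $v'_j=f_{j-1}(v_j)$, and it has displacement at most $2r_0$. So (2) holds.

By (2), the bi-Lipschitz constant of $f_k$ is bounded in terms of $r_0$. By (\ref{nesting}), all $g_j$ are supported in the wing of $v_0$ over which $y'_0$ lies. Hence $f_k$ fixes all but two wings of $v_0$ pointwise. The path ends over $f_k(o)$, so Lemma \ref{return} applies.
\end{proof}

Next we need an $H$-invariant way of taking random steps.

\begin{lem}
\label{kernel}
There are symmetric stochastic matrices $\kappa_v:\Z\times\Z\to[0,1]$, for $v\in V$, such that:
\begin{enumerate}
\item $\kappa_{h\cdot v}(h_v(i),h_v(j))=\kappa_v(i,j)$ for all $h\in H$;
\item $\kappa_v(i,j)>0$ if $1\le|i-j|\le2$, and $\kappa_v(i,j)=0$ if $i=j$ or $|i-j|>r_0$.
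\end{enumerate}
\end{lem}

\begin{proof}
Let $\kappa(i,j)=1/(4L_H)$ for $1\le|i-j|\le2L_H$, and $\kappa(i,j)=0$ otherwise. Let $\mathcal K_v$ be the closed convex hull, in the pointwise topology, of the pullbacks of $\kappa$ by the maps $h_v$ with $h\in H$. It is compact, and its elements are symmetric stochastic matrices satisfying (2). The family $(\mathcal K_v)$ is $H$-equivariant. So it is enough to find a point of $\mathcal K_v$ fixed by the group $A$ of local actions at $v$ of the stabilizer of $v$ in $H$.

The kernel $A_0$ of $p\mapsto\tilde p$ in $A$ has uniformly bounded displacement, so its closure is a compact group of permutations. Averaging over Haar measure shows that $A_0$ has a nonempty compact convex fixed set in $\mathcal K_v$. The quotient $A/A_0$ is virtually cyclic, hence amenable, so it fixes a point of this set.
\end{proof}

\begin{thm}
\label{cobounded}
The orbit $H\cdot o$ is coarsely dense in $G$.
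\end{thm}

\begin{proof}
Let $N_s$ be the number of automorphisms of $\Gamma$ fixing $St(s)$ pointwise. For frames $y,y'$ in one $s$-panel of class $v$, at levels $i,j$, put $K_s(y,y')=\kappa_v(i,j)/N_s$. Put $K_s(y,y')=0$ for all other pairs. This matrix is symmetric, stochastic, $H$-invariant and supported on $s$-steps.

By Theorem \ref{uniform}, the stabilizer $H_y$ of a frame is finite. Let $Z$ be the set of $H$-orbits of frames, and give the orbit of $y$ mass $1/|H_y|$. We identify functions on $Z$ with invariant functions on frames, and set
\[
(T_s\eta)(y)=\sum_{y'}K_s(y,y')\eta(y').
\]
By symmetry of $K_s$, the operator $T_s$ preserves integrals of non-negative functions on $Z$. Jensen's inequality then gives $\|T_s\eta\|\le\|\eta\|$ in $\ell^2(Z)$. If equality holds, then $\eta$ is constant on the support of each $K_s(y,\cdot)$. By Lemma \ref{kernel} (2), any two frames of an $s$-panel at equal or consecutive levels lie in a common such support. Therefore
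\begin{equation}
\label{equality}
\|T_s\eta\|=\|\eta\|\ \Longrightarrow\ \eta\text{ is constant on $s$-panels, and }T_s\eta=\eta.
\end{equation}

Fix a join factor $\Lambda_i$. Let $\xi$ be the indicator function of the orbit of the frame $(o,\mathrm{Id})$. For a chain $w=(s_1,\dots,s_k)$ in $\Lambda_i$, put $\xi_w=T_{s_k}\cdots T_{s_1}\xi$. Let $\mu=\inf_w\|\xi_w\|$.

Extending a chain does not increase the norm, and $w$ extends to the palindromic chain $(s_1,\dots,s_k,\dots,s_1)$. So $\mu$ is also the infimum over palindromic chains. By Lemma \ref{palindrome}, the functions $\xi_w$ for palindromic $w$ are supported in one finite subset of $Z$. They are non-negative and have the same integral as $\xi$. Hence a sequence of them converges to a finitely supported function $\eta\neq0$ with $\|\eta\|=\mu$.

Say that $\eta$ \emph{ends with $s$} if it is an $\ell^2$-limit of functions $\xi_w$ for chains $w$ with last term $s$. This holds for at least one $s\in\Lambda_i$. If it holds for $s$, and $(s,t)$ is a chain, then $T_t\eta$ ends with $t$, so $\|T_t\eta\|\ge\mu$. By (\ref{equality}), $\eta$ is constant on $t$-panels, and $\eta=T_t\eta$ ends with $t$. The complement of $\Lambda_i$ is connected and has more than one vertex. It follows that $\eta$ is constant on $t$-panels for every $t\in\Lambda_i$.

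Choose a frame $(x,\alpha)$ in the support of $\eta$. After translating by $H$, it is the end of a path from $(o,\mathrm{Id})$ whose type lies in $\Lambda_i$. An $s$-step does not change $\alpha(s)$, and graph automorphisms permute the join factors. So $\alpha(\Lambda_i)=\Lambda_i$. Then all frames $(xg,\alpha)$ with $g\in G(\Lambda_i)$ are in the support of $\eta$. Hence $xG(\Lambda_i)$ is covered by finitely many $H$-orbits. By Theorem \ref{uniform}, this coset lies in a bounded neighborhood of $H\cdot o$. So does $G(\Lambda_i)$, which is at finite Hausdorff distance from it.

This holds for every $i$, and $H$ permutes the cosets of the factors by uniformly bi-Lipschitz maps. So there is $C$ such that $zG(\Lambda_i)$ lies within $C$ of $H\cdot o$ for all $z\in H\cdot o$ and all $i$. Changing one coordinate of a point of $G=\prod_{i=1}^mG(\Lambda_i)$ therefore increases its distance from $H\cdot o$ by at most $C$. So every point is within $mC$ of $H\cdot o$.
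\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{main3}]
By Theorems \ref{uniform} and \ref{cobounded}, $H$ acts on $G$ properly and coboundedly by uniformly bi-Lipschitz maps. By the Milnor--\v Svarc lemma for quasi-actions, $q(h)=h\cdot o$ is a quasi-isometry.

Let $\varphi$ be an $n$-map of $H$ and let $f=[\varphi]$. For each $h\in H$, the $n$-map $\varphi(h)^{-1}\circ\varphi\circ h$ fixes $1$. Hence
\[
f(q(h))\in\varphi(h)\cdot\cB_n(o).
\]
Since $\cB_n(o)$ is finite and the action is uniformly Lipschitz, $f\circ q$ and $q\circ\varphi$ are at bounded distance. Thus $q$ induces the given isomorphism. Two quasi-isometries inducing it differ by a central element of $\cQ$, so uniqueness follows from Corollary \ref{center}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
In view of Theorem \ref{huang}, only the implication $(1)\Rightarrow(2)$ of Theorem \ref{main2} needs proof. Suppose first that $G(\Gamma_1)$ is not cyclic. By Corollary \ref{center}, $G(\Gamma_2)$ has no direct factor $\Z$, so its center is trivial. It is tame by Lemma \ref{tame}, and Theorem \ref{main3} applies.

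Now let $G(\Gamma_1)=\Z$. A quasi-isometry of $\Z$ which fixes both ends is increasing up to a bounded error. If its square has bounded displacement, then so does the map itself. Thus every involution in $\qi(\Z)$ exchanges the ends, and $\qi(\Z)$ does not contain $(\Z/2)^2$. If $\Gamma_2$ had two vertices or more, then the inversions of two generators would generate such a subgroup of $\qi(G(\Gamma_2))$. So $G(\Gamma_2)=\Z$.
\end{proof}

\end{document}
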